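\documentclass[preprint,authoryear,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath,a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{remi}{Remark}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\vec{\mathop{\rm vec}\nolimits}
\def\tr{\mathop{\rm Tr}\nolimits}
\begin{document}
\begin{frontmatter}
\title{Diagnostic checking in weak VARMA models at all lags:\\ self-normalization in infinite dimension with one-dimensional critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the critical values of a scalar self-normalized test remain valid in any separable Hilbert space, whatever the covariance operator, when squares are replaced by squared norms. This holds for every quadratic normalizer and every level $\alpha\le\alpha_*=0.2151\ldots$, and the constant $\alpha_*$ is optimal. The result follows from an extension of the Sz\'ekely--Bakirov inequality for Gaussian quadratic forms to arbitrary independent random denominators. We deduce a portmanteau test for vector autoregressive moving-average (VARMA) models with uncorrelated but dependent errors which uses all the residual autocorrelations. It requires no number of lags, bandwidth, resampling or sample splitting, and its critical value is the same for all models. It is consistent against every ergodic alternative with non singular innovations and has power at the rate $n^{-1/2}$. We also obtain a Student confidence ball in arbitrary dimension and the exact validity of the Geisser--Greenhouse conservative test in the one-way design.
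\end{abstract}
\end{frontmatter}

\section{Introduction}

A vector autoregressive moving-average (VARMA) model is a statement about all the autocovariances of a time series. A centered $d$-dimensional stationary process $(X_t)_{t\in\mathbb Z}$ has a VARMA$(p,q)$ representation if
\begin{equation}\label{varma}
X_t-\sum_{i=1}^pA_{0i}X_{t-i}=e_t-\sum_{i=1}^qB_{0i}e_{t-i},\qquad t\in\mathbb Z,
\end{equation}
where $(e_t)$ is a weak white noise:
\begin{itemize}
\item[{\bf (A0):}] the $e_t$ are centered and uncorrelated, with a common non singular variance $\Sigma_0$.
\end{itemize}
The model is called weak because the $e_t$ need not be independent, nor martingale differences. It therefore covers the linear representations of many nonlinear processes.

The fit of \eqref{varma} is usually checked with the multivariate form of the statistic of \cite{bp70},
\begin{equation}\label{bp}
n\sum_{h=1}^m\tr\big\{\hat\Gamma'(h)\hat\Gamma^{-1}(0)\hat\Gamma(h)\hat\Gamma^{-1}(0)\big\},
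\end{equation}
where $\hat\Gamma(h)$ is the residual autocovariance at lag $h$ \citep{H1980}. Under a weak noise its limit law depends on an unknown long-run covariance matrix, which \cite{frz} estimate with the help of a smoothing parameter. \cite{bms} removed this parameter by adapting the self-normalization of \cite{lobato} to VARMA residuals, and obtained a test with tabulated critical values. Their test still requires the choice of $m$, and it is not consistent when the correlation left in the residuals lies beyond lag $m$.

Tests that look at all the lags exist, but they bring back a tuning parameter. It is a bandwidth in \cite{H1996} and \cite{s2011a}, a block length in \cite{s2011b} and \cite{zl}, and a number of frequencies in \cite{sr}. The obstacle is that the sequence of autocorrelations is an infinite-dimensional parameter. Self-normalization \citep{kvb,lobato,s2010} cancels the long-run covariance by inverting a random matrix, and this inversion is not available in infinite dimension. Pivotal limits have been obtained for relevant hypotheses, which exclude exact equality \citep{dkv}, and in high dimension when no eigenvalue dominates \citep{ws}. For an exact hypothesis on a functional parameter, \cite{zs} observe that the direct extensions are not pivotal. They split the sample, estimate a direction on one part and apply a scalar test to the other (see also \citealp{gs}).

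In this work we show that no splitting is needed. We divide by the \emph{trace} of the normalization operator instead of inverting it. The limit is then
\begin{equation}\label{ratio}
\frac{\|W(1)\|^2}{\mathcal V(W)},\qquad \mathcal V(W)=\int_0^1\|W(r)-rW(1)\|^2dr,
\end{equation}
where $W$ is a Brownian motion in a Hilbert space. Its law depends on infinitely many unknown eigenvalues. We prove that, at all the usual levels, its quantiles are largest in dimension one, where they have been tabulated by \cite{lobato}.

The paper has two contributions. The first one is a sharp inequality (Theorems \ref{main} and \ref{hilbert}) which yields this comparison for every quadratic normalizer, including those of Student, of batch means and of fixed-$b$ estimators with a positive semi-definite kernel. The closest earlier result is the theorem of \cite{sb}. It is the case of a constant denominator, that is, of a known trace, and we use it in the proof. For random denominators, \cite{bak} determined the extrema of the distribution function of a ratio of Gaussian quadratic forms subject to equality of their means. Our problem is different, because the normalizer is prescribed and its own scalar critical value has to be kept. For Student's normalizer, the comparison was proposed by \cite{gg} on the basis of an approximation, and we know of no earlier proof.

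The second contribution is a test of \eqref{varma} based on all the lags (Theorems \ref{null} and \ref{power}). Its numerator is \eqref{bp} with $m=n-1$ and with the weights $h^{-2}$ of the Cram\'er--von Mises statistic \citep{durlauf}. At the level $5\%$ the critical value is about $45.4$, whatever $d$, $p$ and $q$. The moment and mixing conditions are those of \cite{bms}. The test is conservative for a given noise, and the supremum of its limiting rejection probability over the admissible noises is the nominal level.

Section \ref{model} describes the model. The results and some examples are in Section \ref{result}, and Section \ref{num} illustrates the conservativeness. The proofs are gathered in the Appendix.

\section{Parametrization and assumptions}\label{model}

The coefficients in \eqref{varma} are the values at $\vartheta_0$ of matrix functions $A_i(\vartheta)$ and $B_j(\vartheta)$, where $\vartheta$ ranges over a compact set $\Theta\subset\mathbb R^{k_0}$. The variance $\Sigma_0$ is an unrestricted nuisance parameter, and structural models are treated through their reduced form. Put $A_\vartheta(z)=I_d-\sum_iA_i(\vartheta)z^i$, $B_\vartheta(z)=I_d-\sum_jB_j(\vartheta)z^j$ and
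$$\Pi_\vartheta(z)=B_\vartheta^{-1}(z)A_\vartheta(z)=\sum_{i\ge0}\pi_i(\vartheta)z^i,\qquad e_t(\vartheta)=\Pi_\vartheta(L)X_t,$$
where $L$ is the lag operator. The following conditions on the parametrization are assumed throughout.
\begin{itemize}
\item[{\bf (A1):}] The $A_i$ and $B_j$ are twice continuously differentiable in a neighborhood of $\Theta$.
\item[{\bf (A2):}] $\det A_\vartheta(z)\det B_\vartheta(z)\ne0$ for $|z|\le1$ and $\vartheta\in\Theta$.
\item[{\bf (A3):}] The map $\vartheta\mapsto\Pi_\vartheta$ is one-to-one on $\Theta$, and for each $\vartheta\in\Theta$ the $k_0$ functions $\partial\Pi_\vartheta/\partial\vartheta_l$ are linearly independent.
\end{itemize}
Under the null hypothesis we need two more conditions, in which $\alpha_e(k)$ denotes the strong mixing coefficients of $(e_t)$.
\begin{itemize}
\item[{\bf (A4):}] $(e_t)$ is strictly stationary, $\e\|e_t\|^{4+2\nu}<\infty$ and $\sum_k\alpha_e(k)^{\nu/(2+\nu)}<\infty$ for some $\nu>0$.
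\item[{\bf (A5):}] $\vartheta_0$ is an interior point of $\Theta$.
\end{itemize}
Given $X_1,\dots,X_n$, let $\tilde e_t(\vartheta)=\sum_{i=0}^{t-1}\pi_i(\vartheta)X_{t-i}$ for $t\ge1$ and $\tilde e_t(\vartheta)=0$ for $t\le0$. The quasi-maximum likelihood estimator $\hat\vartheta_n$ is a measurable minimizer over $\Theta$ of $\det\{n^{-1}\sum_{t=1}^n\tilde e_t(\vartheta)\tilde e_t'(\vartheta)\}$ (see \citealp{bmf}). We write
$$\hat e_t=\tilde e_t(\hat\vartheta_n),\qquad \hat D_t=\frac{\partial\tilde e_t(\hat\vartheta_n)}{\partial\vartheta'},\qquad \hat\Gamma(h)=\frac1n\sum_{t=1}^n\hat e_t\hat e_{t-h}',\qquad\hat\Sigma=\hat\Gamma(0).$$
The case $p=q=0$ is included, with $\hat e_t=X_t$ for $t\ge 1$ and without the terms that involve derivatives.

\section{Main results}\label{result}

Let $Z,Z_1,Z_2,\dots$ be independent standard Gaussian variables and let $G(x)=\p(Z^2>x)$. We denote by $x_*=1.5364\ldots$ the positive root of $G(x)=e^{-x}$, and we set
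$$\alpha_*=G(x_*)=0.2151\ldots$$
Let $\mathcal U_1$ be the ratio \eqref{ratio} for a real Brownian motion, and define $u_\alpha$ by $\p(\mathcal U_1>u_\alpha)=\alpha$.

\subsection{Self-normalization in a Hilbert space}

Our first theorem says that independent Studentized tests can be pooled, with any weights, without any increase of the level.

\begin{theo}\label{main}
Let $V_1,V_2,\dots$ be independent nonnegative random variables, independent of $(Z_j)$, and let $\lambda_j\ge0$ with $\sum_j\lambda_j<\infty$. If $\alpha\le\alpha_*$ and $\p(Z_j^2>V_j)\le\alpha$ for all $j$, then
\begin{equation}\label{ineq}
\p\Big(\sum_j\lambda_jZ_j^2>\sum_j\lambda_jV_j\Big)\le\alpha .
\end{equation}
The statement is false for every $\alpha\in(\alpha_*,1)$.
\end{theo}

The $V_j$ need not have the same law, and no moment is required.

\begin{remi}
The theorem of \cite{sb} states that, if $\sum_j\lambda_j=1$,
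\begin{equation}\label{SB}
\p\Big(\sum_j\lambda_jZ_j^2>x\Big)\le G(x)\qquad\text{for all }x\ge x_* .
\end{equation}
If this were true for all $x>0$, then \eqref{ineq} would follow from the convexity of $G$. But \eqref{SB} fails for every $x\in(0,x_*)$, and a self-normalizer takes arbitrarily small values. So Theorem \ref{main} cannot be obtained by conditioning on the denominator.
\end{remi}

In the next statement the numerator and the denominator may be dependent.

\begin{theo}\label{hilbert}
Let $\mathcal H$ be a real separable Hilbert space, let $K$ be a nonnegative trace class operator on $\mathcal H$, and let $0<\alpha\le\alpha_*$.
\begin{itemize}
\item[(i)] Let $(\xi_k)_{k\ge0}$ be a centered real Gaussian sequence with $\sum_k\e\xi_k^2<\infty$. Let $(\Xi_k)_{k\ge0}$ be a centered Gaussian sequence in $\mathcal H$ with $\e\langle\Xi_k,x\rangle\langle\Xi_l,y\rangle=\e(\xi_k\xi_l)\langle Kx,y\rangle$. Then
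$$\p\Big(\xi_0^2>\sum_{k\ge1}\xi_k^2\Big)\le\alpha\quad\Longrightarrow\quad\p\Big(\|\Xi_0\|^2>\sum_{k\ge1}\|\Xi_k\|^2\Big)\le\alpha .$$
This implication is false in general for every $\alpha\in(\alpha_*,1)$.
\item[(ii)] If $W$ is a Brownian motion in $\mathcal H$ with covariance operator $K$, then
$$\p\big(\|W(1)\|^2>u_\alpha\mathcal V(W)\big)\le\alpha,$$
with equality when $K$ has rank one.
\end{itemize}
\end{theo}

\subsection{Multivariate ARMA models}

We test the null hypothesis
\begin{itemize}
\item[{\bf (H0):}] $(X_t)$ satisfies \eqref{varma} and {\bf (A0)} for some $\vartheta_0\in\Theta$
\end{itemize}
against the alternative
\begin{itemize}
\item[{\bf (H1):}] $(X_t)$ is centered, strictly stationary, ergodic and square integrable, its linear innovation has a non singular variance, and there is no $\vartheta\in\Theta$ for which $(e_t(\vartheta))$ is a white noise.
\end{itemize}
Let $w_h=h^{-2}$. The results hold for any other fixed positive summable weights. As in \cite{bms}, the effect of the estimation is taken into account through
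$$\hat U_t(h)=\hat e_{t-h}\otimes\hat e_t-\hat\Phi_h\hat J^{-1}\hat D_t'\hat\Sigma^{-1}\hat e_t,\qquad
\hat\Phi_h=\frac1n\sum_{t=1}^n\hat e_{t-h}\otimes\hat D_t,\qquad \hat J=\frac1n\sum_{t=1}^n\hat D_t'\hat\Sigma^{-1}\hat D_t .$$
With $\hat S_t(h)=\sum_{j\le t}\hat U_j(h)-(t/n)\sum_{j\le n}\hat U_j(h)$ and $\hat\Omega=\hat\Sigma^{-1/2}\otimes\hat\Sigma^{-1/2}$, our statistic is
\begin{equation}\label{stat}
Q_\infty^{\textsc{sn}}=\frac{n\sum_{h=1}^{n-1}w_h\tr\big\{\hat\Gamma'(h)\hat\Sigma^{-1}\hat\Gamma(h)\hat\Sigma^{-1}\big\}}{n^{-2}\sum_{t=1}^n\sum_{h=1}^{n-1}w_h\|\hat\Omega\hat S_t(h)\|^2}.
\end{equation}
By convention it is $0$ if $\hat\Sigma$ or $\hat J$ is singular, and $+\infty$ if the denominator vanishes. The model is rejected when $Q_\infty^{\textsc{sn}}>u_\alpha$. In this subsection $\mathcal H$ is the space of square summable sequences in $\mathbb R^{d^2}$.

\begin{theo}\label{null}
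Under {\bf (H0)} and {\bf (A1)}--{\bf (A5)}, $Q_\infty^{\textsc{sn}}$ converges in distribution to $\|W(1)\|^2/\mathcal V(W)$, where $W$ is a Brownian motion in $\mathcal H$ with covariance operator $K\ne0$. For $0<\alpha\le\alpha_*$,
$$\lim_{n\to\infty}\p\big(Q_\infty^{\textsc{sn}}>u_\alpha\big)\le\alpha .$$
For each interior $\vartheta_0$, the supremum of this limit over the noises satisfying {\bf (A0)} and {\bf (A4)} equals $\alpha$.
\end{theo}

Thus $u_\alpha$ is the smallest constant critical value which is valid for \eqref{stat}. No long-run covariance matrix is assumed to be invertible, and the noise need not have a density.

We turn to the power. Let $(e_t)$ and $\vartheta_0$ satisfy {\bf (A0)}, {\bf (A4)} and {\bf (A5)}, and consider the local alternatives
\begin{equation}\label{local}
\Pi_{\vartheta_0}(L)X_t^{(n)}=e_t+n^{-1/2}y_t,\qquad y_t=\sum_{h\ge1}C_he_{t-h},\qquad\sum_h\|C_h\|<\infty .
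\end{equation}
With $D_t=\partial e_t(\vartheta_0)/\partial\vartheta'$ computed under {\bf (H0)}, put $J=\e(D_t'\Sigma_0^{-1}D_t)$, $b=\e(D_t'\Sigma_0^{-1}y_t)$, $\Omega=\Sigma_0^{-1/2}\otimes\Sigma_0^{-1/2}$ and
$$\delta_h=\e\big\{e_{t-h}\otimes(y_t-D_tJ^{-1}b)\big\},\qquad\delta=(\sqrt{w_h}\,\Omega\delta_h)_{h\ge1}\in\mathcal H .$$

\begin{theo}\label{power}
Assume {\bf (A1)}--{\bf (A3)}.
\begin{itemize}
\item[(i)] Under {\bf (H1)}, $Q_\infty^{\textsc{sn}}\to\infty$ almost surely.
\item[(ii)] Under \eqref{local}, $Q_\infty^{\textsc{sn}}$ converges in distribution to $\|W(1)+\delta\|^2/\mathcal V(W)$, with $W$ as in Theorem \ref{null}. We have $\delta=0$ if and only if $y_t=D_t\tau$ for some $\tau\in\mathbb R^{k_0}$, that is, if and only if the perturbation is tangent to the model. Otherwise
$$\lim_{n\to\infty}\p\big(Q_\infty^{\textsc{sn}}>u_\alpha\big)\ge1-\Big(1+\sqrt{u_\alpha/6}\Big)^2\frac{\tr K}{\|\delta\|^2}.$$
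\end{itemize}
\end{theo}

\subsection{Examples}

\subsubsection{Univariate white noise}
For $d=1$ and $p=q=0$, with $X_j$ replaced by $0$ for $j\le0$, the test rejects when
$$n^3\sum_{h=1}^{n-1}\frac{\hat\Gamma(h)^2}{h^2}>u_\alpha\sum_{h=1}^{n-1}\frac1{h^2}\sum_{t=1}^n\Big\{\sum_{j=1}^tX_jX_{j-h}-t\,\hat\Gamma(h)\Big\}^2 .$$

\subsubsection{Functional parameters}
Let $F$ be a parameter in a Hilbert space, such as a mean curve or a spectral distribution function, and let $\hat F_t$ be its estimator based on the first $t$ observations. Suppose that $n^{-1/2}\lfloor nr\rfloor(\hat F_{\lfloor nr\rfloor}-F)$ converges weakly in the Skorokhod space to a non-zero Brownian motion. By Theorem \ref{hilbert}(ii) and the continuous mapping theorem, the ball
$$\Big\{f:\ n\|\hat F_n-f\|^2\le u_\alpha\,n^{-2}\sum_{t=1}^nt^2\|\hat F_t-\hat F_n\|^2\Big\}$$
has asymptotic coverage at least $1-\alpha$ for $\alpha\le\alpha_*$. In dimension one it is the interval of \cite{s2010}.

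\subsubsection{Student's ball and the Geisser--Greenhouse test}
Let $Y_1,\dots,Y_n$, $n\ge2$, be independent Gaussian elements of a Hilbert space, with mean $\mu$ and the same unknown covariance. Let $f_\alpha$ be the upper $\alpha$-quantile of the $F(1,n-1)$ law. Theorem \ref{hilbert}(i) gives the finite-sample bound
\begin{equation}\label{student}
\p\Big(n\|\bar Y-\mu\|^2>\frac{f_\alpha}{n-1}\sum_{i=1}^n\|Y_i-\bar Y\|^2\Big)\le\alpha,\qquad\alpha\le\alpha_* .
\end{equation}
In the one-way repeated measures design, take for $Y_i$ the vector of responses of subject $i$, centered at their average. Then \eqref{student} with $\mu=0$ says that the usual $F$ ratio may be referred to $F(1,n-1)$ whatever the covariance matrix. This is the conservative test of \cite{gg}, which they derived from Box's two-moment approximation.

For $\alpha\le0.083$, the scalar Student test remains valid when the observations have unequal variances \citep{bs,im}. At these levels, Theorem \ref{hilbert}(i) therefore gives \eqref{student} when the covariances of the $Y_i$ are only proportional. By conditioning, it also gives \eqref{student} for Gaussian scale mixtures such as the multivariate Cauchy law.

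\section{Numerical illustration}\label{num}

The conservativeness can be computed exactly when $K$ has rank two with equal eigenvalues. If $B$ is a real standard Brownian motion, then $\e\exp\{-u\mathcal V(B)/2\}=(\sqrt u/\sinh\sqrt u)^{1/2}$. Since $\p(Z_1^2+Z_2^2>x)=e^{-x/2}$, we get
$$\p\big(\|W(1)\|^2>u\mathcal V(W)\big)=\frac{\sqrt u}{\sinh\sqrt u}.$$
At the critical values $u_{0.10}\approx28.3$ and $u_{0.05}\approx45.4$ of \cite{lobato}, this is about $5.2\%$ and $1.6\%$. The rejection probability can thus be well below the nominal level when no eigenvalue dominates, with a corresponding loss of local power. We do not claim that \eqref{stat} is more powerful than a well-tuned bootstrap or sample-splitting test, and we have not studied it by simulation.

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{main}}

Let $g(x)=(2\pi x)^{-1/2}e^{-x/2}$ be the density of $Z^2$. The idea is to replace the $V_j$, one at a time, by the constant $c=G^{-1}(\alpha)$. This is always possible, except for the variable that carries the largest weight. That variable can be replaced once the small weights have been deleted.

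\subsubsection{Three lemmas}

\begin{lemme}\label{tangent}
Let $c>0$, let $X$ have a density $f$, and put $\beta=f(c)/g(c)$. Suppose that
\begin{equation}\label{tan}
\int_c^v\{f(x)-\beta g(x)\}\,dx\ge0\qquad\text{for all }v\ge0,
\end{equation}
the integral being oriented. If $V\ge0$ is independent of $X$ and $\e G(V)\le G(c)$, then $\p(X>V)\le\p(X>c)$. Condition \eqref{tan} holds if $f/g$ is nondecreasing on $(0,\infty)$.
\end{lemme}
\begin{proof}
Condition \eqref{tan} reads $\p(X>v)\le\p(X>c)+\beta\{G(v)-G(c)\}$. Integrate with respect to the law of $V$. The last assertion is clear.
\end{proof}

\begin{lemme}\label{bessel}
Let $\kappa=1.22$. For $0<\lambda\le1$ and $x>0$,
\begin{equation}\label{cond}
(1-\lambda)\,\e\big(Z_2^2\mid Z_1^2+\lambda Z_2^2=x\big)\le\kappa .
\end{equation}
Moreover, if $\lambda\le0.38$ and $c\ge1.536$, then $Z_1^2+\lambda(Z_2^2-c)$ is stochastically smaller than $Z_1^2$.
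\end{lemme}
\begin{proof}
Let $\lambda<1$ and $y=x(1-\lambda)/(4\lambda)$. Given $Z_1^2+\lambda Z_2^2=x$, the variable $T=\lambda Z_2^2/x$ has a density proportional to $\{t(1-t)\}^{-1/2}e^{-2yt}$ on $(0,1)$, and $(1-\lambda)Z_2^2=4yT$. The substitution $t=(1-\cos\phi)/2$ shows that the left-hand side of \eqref{cond} is
$$M(y)=2y\{1-I_1(y)/I_0(y)\},$$
where $I_0$ and $I_1$ are the modified Bessel functions. From $I_0'=I_1$ and $I_1'=I_0-I_1/y$ we get
\begin{equation}\label{ric}
M'=2-2M+M^2/(2y).
\end{equation}
At a critical point $M''=-M^2/(2y^2)<0$, so that $M'$ is negative after its first zero, if there is one. The power series give $I_0(1.7)=1.863965$ and $I_1(1.7)=1.196347$ to six decimals. Hence $M(1.7)<1.218$, and $M'(1.7)>0$ by \eqref{ric}. Therefore $M<1.218$ on $(0,1.7]$. If $M$ first reached $1.22$ at some $y>1.7$, then \eqref{ric} would give $M'(y)=-0.44+0.7442/y<0$, which is impossible. This proves \eqref{cond}.

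In polar coordinates,
$$H(\lambda,x):=\p(Z_1^2+\lambda Z_2^2>x)=\frac1{2\pi}\int_0^{2\pi}\exp\Big\{-\frac{x}{2(\cos^2\phi+\lambda\sin^2\phi)}\Big\}d\phi ,$$
and differentiation gives $\partial_\lambda H=-\partial_xH\cdot\e(Z_2^2\mid Z_1^2+\lambda Z_2^2=x)$. By \eqref{cond}, for each $v>0$ the function $\lambda\mapsto H(\lambda,v-\kappa\log(1-\lambda))$ is nonincreasing on $(0,1)$. Its limit at $0$ is $G(v)$. For $\lambda\le0.38$ we have $-\kappa\log(1-\lambda)\le c\lambda$, by convexity and because
$$-1.22\log0.62<0.5833<0.38\times1.536 .$$
Hence $H(\lambda,v+c\lambda)\le G(v)$ for $v>0$. The comparison is trivial for $v\le0$.
\end{proof}

\begin{lemme}\label{integral}
Let $a=0.38/0.22=19/11$. For $c\ge c_0=1.536$, we have $\int_c^\infty(ac/u-1)G(u)\,du>0$.
\end{lemme}
\begin{proof}
The integral equals $c\int_1^\infty(a/t-1)G(ct)\,dt$. The function
$$\frac{G(u)}{ug(u)}=\int_1^\infty t^{-1/2}e^{-u(t-1)/2}dt$$
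is decreasing, so $t\mapsto G(ct)/G(c_0t)$ is nonincreasing. It follows that
$$(a/t-1)G(ct)\ge(a/t-1)G(c_0t)\,\frac{G(ca)}{G(c_0a)}\qquad\text{for all }t\ge1,$$
and it suffices to treat $c=c_0$. We use $\e Z^2=1$, $\e\log Z^2=-\gamma-\log2$, where $\gamma$ is Euler's constant, and the expansion $1-G(u)=\sqrt{2u/\pi}\sum_{j\ge0}(-u/2)^j/\{j!(2j+1)\}$. They give
\begin{align*}
\int_1^\infty G(c_0t)\frac{dt}t&=-\gamma-\log(2c_0)+\sqrt{\frac{8c_0}\pi}\sum_{j\ge0}\frac{(-c_0/2)^j}{j!(2j+1)^2},\\
\int_1^\infty G(c_0t)\,dt&=\frac1{c_0}-1+\sqrt{\frac{8c_0}\pi}\sum_{j\ge0}\frac{(-c_0/2)^j}{j!(2j+1)(2j+3)} .
\end{align*}
Both series are alternating with decreasing terms, and seven terms give an error below $10^{-6}$. To this precision their sums are $0.925085$ and $0.289493$, while $\sqrt{8c_0/\pi}=1.977724$ and $\gamma+\log(2c_0)=1.699545$. So the first integral exceeds $0.1300$ and the second is less than $0.2236$. Since $0.13a>0.2245$, the lemma follows.
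\end{proof}

\subsubsection{Replacement of all the denominators but one}

Let $c=G^{-1}(\alpha)$. Then $c\ge x_*>1.536$, and the hypothesis reads $\e G(V_j)\le G(c)$. On the event in \eqref{ineq}, the same strict inequality holds for all sufficiently long partial sums. By Fatou's lemma we may thus assume that there are finitely many weights, and we normalize them so that $1=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_k>0$.

Fix $j\ge2$. The event in \eqref{ineq} can be written as $\{X>V_j\}$ with $X=Z_j^2+Z_1^2/\lambda_j+R$, where $R$ is independent of $(Z_1,Z_j,V_j)$. The density $f_0$ of $Z_j^2+Z_1^2/\lambda_j$ is bounded and satisfies
$$e^{x/2}f_0(x)=\mathbf 1_{\{x>0\}}\frac{\sqrt{\lambda_j}}{2\pi}\int_0^1\frac{e^{(1-\lambda_j)xt/2}}{\sqrt{t(1-t)}}\,dt .$$
This function is nondecreasing on the whole real line. The density $f(x)=\e f_0(x-R)$ of $X$ is therefore such that $e^{x/2}f(x)$ is nondecreasing, and so is $f/g$ on $(0,\infty)$. By Lemma \ref{tangent}, the probability does not decrease when $V_j$ is replaced by $c$. Doing this for $j=2,\dots,k$, we bound the left-hand side of \eqref{ineq} by
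\begin{equation}\label{step1}
\p\Big(Z_1^2+\sum_{j=2}^k\lambda_j(Z_j^2-c)>V_1\Big).
\end{equation}

\subsubsection{Deletion of the small weights}

By Lemma \ref{bessel} and independence, \eqref{step1} does not decrease when a term with $\lambda_j\le0.38$ is removed. If no term with $j\ge2$ remains, we are left with $\p(Z_1^2>V_1)\le\alpha$. We may thus assume that $k\ge2$ and that $\lambda_j>0.38$ for all $j$.

\subsubsection{Replacement of the last denominator}

Let $Q=\sum_{j=1}^k\lambda_jZ_j^2$ and $s=c\sum_{j=2}^k\lambda_j$, so that \eqref{step1} is $\p(Q-s>V_1)$. The density of $Q$ is an integral over the unit simplex,
$$f_Q(x)\propto x^{k/2-1}\int\exp\Big(-\sum_j\frac{xt_j}{2\lambda_j}\Big)\prod_jt_j^{-1/2}\,dt .$$
Logarithmic differentiation yields
$$\frac{2xf_Q'(x)}{f_Q(x)}=k-2-\sum_{j=1}^k\e(Z_j^2\mid Q=x)=k-2-x-\sum_{j=2}^k(1-\lambda_j)\e(Z_j^2\mid Q=x).$$
Conditioning further on $Z_1^2+\lambda_jZ_j^2$ and on the other variables, we see from \eqref{cond} that each term of the last sum is at most $\kappa$. Moreover $(\kappa-1)(k-1)\le0.22s/(0.38c)=s/(ac)$. Hence
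$$\frac{f_Q'(x)}{f_Q(x)}\ge-\frac12-\frac{1+s/(ac)}{2x}.$$
Let now $f(v)=f_Q(v+s)$ be the density of $Q-s$. Since $g'(v)/g(v)=-1/2-1/(2v)$, we obtain for $v>0$
\begin{equation}\label{logder}
\Big(\log\frac fg\Big)'(v)\ge\frac1{2v}-\frac{1+s/(ac)}{2(v+s)}=\frac s{2ac}\cdot\frac{ac/v-1}{v+s}=:\ell'(v),
\end{equation}
where the primitive $\ell$ is chosen with $\ell(c)=0$.

We check \eqref{tan}. By \eqref{logder}, $f/g$ is increasing on $(0,ac)$, which settles the case $v\le c$. On $[c,\infty)$ we have $f\ge\beta ge^\ell\ge\beta g(1+\ell)$, so it is enough to show that $\int_c^v\ell g\ge0$ for $v\ge c$. On $[c,\infty)$ the function $\ell$ starts from $0$, increases and then decreases. It changes sign at most once, from positive to negative, and it therefore suffices to consider $v=\infty$. An integration by parts gives
$$\int_c^\infty\ell g=\frac s{2ac}\int_c^\infty\frac{ac/u-1}{u+s}G(u)\,du\ge\frac s{2ac(ac+s)}\int_c^\infty(ac/u-1)G(u)\,du,$$
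because $ac/u-1$ has the sign of $ac-u$. The right-hand side is positive by Lemma \ref{integral}.

Lemma \ref{tangent} and \eqref{SB} now give
$$\p(Q-s>V_1)\le\p(Q>c+s)=\p\Big(Q>c\sum_{j=1}^k\lambda_j\Big)\le G(c)=\alpha,$$
which proves \eqref{ineq}.

\subsubsection{Optimality of $\alpha_*$}\label{opt}

The function $G(x)-e^{-x}$ vanishes at $0$ and at infinity. Its derivative has the sign of $\sqrt{2\pi x}\,e^{-x/2}-1$, which is successively negative, positive and negative. Hence $G(x)<e^{-x}$ on $(0,x_*)$. If $\alpha\in(\alpha_*,1)$, then $c=G^{-1}(\alpha)\in(0,x_*)$. With two equal weights and $V_1=V_2=c$, the left-hand side of \eqref{ineq} is $e^{-c}>\alpha$. \qed

\subsection{Proof of Theorem \ref{hilbert}}

Put $Y=\xi_0^2-\sum_{k\ge1}\xi_k^2$. It is the Gaussian quadratic form associated with the trace class operator $\xi_0\otimes\xi_0-\sum_{k\ge1}\xi_k\otimes\xi_k$ on the Gaussian space spanned by the $\xi_k$. This operator is nonpositive on the orthogonal complement of $\xi_0$, so it has at most one positive eigenvalue, counted with multiplicity. After diagonalization, either $Y\le0$ almost surely, or $Y$ has the law of $\mu(Z^2-V)$, where $\mu>0$ and $V\ge0$ is independent of $Z$.

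Let $\lambda_j$ be the positive eigenvalues of $K$ and $v_j$ the corresponding orthonormal eigenvectors. The sequences $(\lambda_j^{-1/2}\langle\Xi_k,v_j\rangle)_{k\ge0}$, $j\ge1$, are independent copies of $(\xi_k)$. Consequently
$$\|\Xi_0\|^2-\sum_{k\ge1}\|\Xi_k\|^2=\sum_j\lambda_jY_j,$$
where the $Y_j$ are independent copies of $Y$. The implication in (i) is trivial if $Y\le0$, and otherwise it follows from Theorem \ref{main}.

For $\alpha\in(\alpha_*,1)$, by \ref{opt} we can choose $c$ with $G(c)<\alpha<e^{-c}$. Take $K=I_2$, $\xi_0=Z$, $\xi_k=\sqrt{c/N}Z_k$ for $1\le k\le N$, and $\xi_k=0$ for $k>N$. As $N\to\infty$ the two probabilities in (i) tend to $G(c)$ and $e^{-c}$, so the implication fails for large $N$.

For (ii), let $(\varphi_k)_{k\ge1}$ be an orthonormal basis of $L^2[0,1]$. Apply (i) to $\Xi_0=W(1)$ and $\Xi_k=\sqrt{u_\alpha}\int_0^1\varphi_k(r)\{W(r)-rW(1)\}dr$, the $\xi_k$ being the same functionals of a real Brownian motion. If $K$ has rank one, the ratio \eqref{ratio} has the law of $\mathcal U_1$. \qed

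\subsection{Technical facts on the residuals}

In what follows $C$ and $\rho\in(0,1)$ are generic constants. The local alternative \eqref{local} is $X_t^{(n)}=X_t+n^{-1/2}Y_t$, where $X_t$ satisfies {\bf (H0)} and $Y_t=\Pi_{\vartheta_0}^{-1}(L)y_t$. Under {\bf (H0)} and {\bf (H1)} we take $Y_t=0$. For $\eta=(\vartheta,\varepsilon)\in\Theta\times[-1,1]$, let $e_t(\eta)=\Pi_\vartheta(L)(X_t+\varepsilon Y_t)$ and let $\tilde e_t(\eta)$ be its truncated version. We write $\eta_0=(\vartheta_0,0)$ and $\hat\eta=(\hat\vartheta_n,n^{-1/2})$, so that $\hat e_t=\tilde e_t(\hat\eta)$.

By {\bf (A1)} and {\bf (A2)}, the coefficients of $\Pi_\vartheta$, of its first two derivatives and of $\Pi_\vartheta^{-1}$ are $O(\rho^i)$, uniformly on $\Theta$. Thus $e_t(\eta)$, $\tilde e_t(\eta)$ and their first two derivatives are bounded by
$$\zeta_t=C\sum_{i\ge0}\rho^i\big(\|X_{t-i}\|+\|Y_{t-i}\|\big).$$
For $t\ge1$, the difference $e_t(\eta)-\tilde e_t(\eta)$ and its first two derivatives are bounded by $\rho^t\zeta_0$.

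Fix $h\ge0$. Let $\psi_t(\eta)$ be the product of a coordinate of $e_{t-h}(\eta)$ and a coordinate of $e_t(\eta)$, each being differentiated at most twice, and let $\tilde\psi_t(\eta)$ be its truncated version. Then $\sum_{t\ge1}\sup_\eta|\tilde\psi_t-\psi_t|<\infty$ almost surely, and the ergodic theorem for random continuous functions gives
\begin{equation}\label{ulln}
\sup_\eta\max_{t\le n}\frac1n\Big|\sum_{j=1}^t\tilde\psi_j(\eta)-t\,\e\psi_0(\eta)\Big|\longrightarrow0\qquad\text{almost surely.}
\end{equation}
Only ergodicity and second moments are used here.

If $P(z)=\sum_{i\ge0}P_iz^i\ne0$ has summable coefficients, then $P(L)X_t\ne0$ in $L^2$. Indeed, the first non-zero $P_i$ multiplies the linear innovation of $X_{t-i}$, which is non singular and orthogonal to the other terms. Moreover $\Sigma(\vartheta)=\e e_t(\vartheta)e_t'(\vartheta)$ dominates the variance of the innovation. With {\bf (A3)}, these remarks show that
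\begin{equation}\label{pd}
\Sigma(\vartheta)\quad\text{and}\quad J(\vartheta)=\e\Big\{\frac{\partial e_t'(\vartheta)}{\partial\vartheta}\Sigma^{-1}(\vartheta)\frac{\partial e_t(\vartheta)}{\partial\vartheta'}\Big\}\quad\text{are positive definite on }\Theta,
\end{equation}
under both {\bf (H0)} and {\bf (H1)}. These matrices are also continuous in $\vartheta$.

The next lemma provides the uniformity in the lag.

\begin{lemme}\label{var}
Under {\bf (A0)} and {\bf (A4)},
$$\sup_{h\ge1}\sup_{t\ge1}\frac1t\,\e\Big\|\sum_{j=1}^te_{j-h}\otimes e_j\Big\|^2<\infty .$$
Moreover, the long-run variance of $(e_{1,t-h}e_{1,t})_t$ tends to $(\e e_{1,0}^2)^2>0$ as $h\to\infty$.
\end{lemme}
\begin{proof}
Fix two coordinates $i,i'$ and let $c_l=\e(e_{i,-h}e_{i',0}e_{i,l-h}e_{i',l})$, which is the autocovariance of $(e_{i,t-h}e_{i',t})_t$ at lag $l$. Put $\bar\alpha(k)=C\alpha_e(k)^{\nu/(2+\nu)}$, a nonincreasing summable sequence. By the inequality of \cite{davy}, if the four factors are split into two groups separated by a time gap $k$, the covariance of the two products is at most $\bar\alpha(k)$ in absolute value.

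For $l\ge1$ we order the four dates and split either in the middle or before the last one. In both cases one of the groups is centered, by {\bf (A0)}. This gives $|c_l|\le\min\{\bar\alpha(h-l),\bar\alpha(l)\}$ for $1\le l\le h$, and $|c_l|\le\min\{\bar\alpha(l-h),\bar\alpha(h)\}$ for $l>h$. Hence
$$\sum_{l\ge1}|c_l|\le3\sum_{k\ge h/2}\bar\alpha(k)+h\bar\alpha(h),$$
which is bounded and tends to $0$ as $h\to\infty$. Finally $|c_0-\e e_{i,0}^2\,\e e_{i',0}^2|\le\bar\alpha(h)$.
\end{proof}

\subsection{Proof of Theorems \ref{null} and \ref{power}(ii)}

We work under \eqref{local}, the null hypothesis being the case $y_t=0$. For a sequence $(x_j)$, write $\mathcal S_n[x](r)=n^{-1/2}\sum_{j=1}^{\lceil nr\rceil}x_j$. Processes on $[0,1]$ are measured with the Hilbert norm
$$\|F\|_*^2=\|F(1)\|^2+\int_0^1\|F(r)\|^2dr,$$
and their convergence refers to this norm. We shall prove that
\begin{equation}\label{goal}
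W_n:=\big(\sqrt{w_h}\,\hat\Omega\,\mathcal S_n[\hat U(h)]\big)_{h\ge1}\xrightarrow[n\to\infty]{\mathrm d}\big(W(r)+r\delta\big)_{r\in[0,1]} .
\end{equation}
Note that $\hat U_t(h)=0$ for $t\le n\le h$.

\subsubsection{Taylor's expansion at a fixed lag}

We have $\Sigma(\vartheta)=\Sigma_0+\mathrm{Var}\{(\Pi_\vartheta-\Pi_{\vartheta_0})(L)X_t\}$, and the last matrix is non-zero for $\vartheta\ne\vartheta_0$. So $\det\Sigma(\vartheta)$ has its unique minimum at $\vartheta_0$. By \eqref{ulln}, $\hat\vartheta_n\to\vartheta_0$, $\hat\Sigma\to\Sigma_0$, $\hat J\to J$ and $\hat\Phi_h\to\Phi_h=\e(e_{t-h}\otimes D_t)$ almost surely. Put $s_t=D_t'\Sigma_0^{-1}e_t$ and $\hat s_t=\hat D_t'\hat\Sigma^{-1}\hat e_t$. By {\bf (A5)}, for large $n$ the estimator lies in a ball centered at $\vartheta_0$ and contained in the interior of $\Theta$, and it satisfies the first-order condition
\begin{equation}\label{foc}
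\mathcal S_n[\hat s](1)=0 .
\end{equation}

Let $\tau_n=\sqrt n(\hat\vartheta_n-\vartheta_0)$. Let $\psi_t(\eta)$ be a coordinate of $e_{t-h}(\eta)\otimes e_t(\eta)$ with $h\ge1$, or the product of a coordinate of $\partial e_t(\eta)/\partial\vartheta'$ and a coordinate of $e_t(\eta)$. The mean value theorem and \eqref{ulln} give, uniformly in $r$,
$$\mathcal S_n[\tilde\psi(\hat\eta)](r)=\mathcal S_n[\psi(\eta_0)](r)+r\,\e\Big\{\frac{\partial\psi_0(\eta_0)}{\partial\eta'}\Big\}\binom{\tau_n}1+o_\p(1+\|\tau_n\|).$$
At $\eta_0$, all the derivatives of $e_t(\eta)$ are linear in the past of the noise, hence uncorrelated with $e_t$, and $\partial e_t/\partial\varepsilon=y_t$. Also $\|\mathcal S_n[\psi(\eta_0)]\|_*=O_\p(1)$ by Lemma \ref{var}, since $D_t$ is a combination of the $e_{t-i}$, $i\ge1$, with coefficients $O(\rho^i)$. Therefore, up to terms of norm $o_\p(1+\|\tau_n\|)$,
\begin{align}
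\mathcal S_n[\hat s](r)&=\mathcal S_n[s](r)+r(J\tau_n+b),\label{score}\\
\mathcal S_n[\hat e_{\cdot-h}\otimes\hat e](r)&=\mathcal S_n[e_{\cdot-h}\otimes e](r)+r\{\Phi_h\tau_n+\e(e_{t-h}\otimes y_t)\}.\nonumber
\end{align}
By \eqref{foc} and \eqref{score}, $\tau_n=O_\p(1)$ and $\|\mathcal S_n[\hat s]\|_*=O_\p(1)$. The terms in $\tau_n$ cancel in $\hat U(h)$. With $U_t(h)=e_{t-h}\otimes e_t-\Phi_hJ^{-1}s_t$, we obtain for each fixed $h$
\begin{equation}\label{fixed}
\mathcal S_n[\hat U(h)](r)=\mathcal S_n[U(h)](r)+r\delta_h+o_\p(1).
\end{equation}

\subsubsection{Control of the large lags}

Put $\bar\zeta_{n,h}=n^{-1}\sum_{j=1}^n\zeta_{j-h}\zeta_j$ and $\Delta_h=\zeta_0\sum_{j>h}(\rho^{j-h}\zeta_j+\rho^j\zeta_{j-h})$. Since $\e\zeta_0^4<\infty$, these variables are bounded in $L^2$ uniformly in $n$ and $h$. We have $\|\hat\Phi_h\|\le C\bar\zeta_{n,h}$. For large $n$, the mean value theorem gives, for all $h\ge1$ and $t\le n$,
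$$\Big\|\sum_{j=1}^t\hat e_{j-h}\otimes\hat e_j-\sum_{j=h+1}^te_{j-h}\otimes e_j\Big\|\le\Delta_h+Cn\|\hat\eta-\eta_0\|\,\bar\zeta_{n,h}.$$
Together with Lemma \ref{var}, this shows that $\|\hat\Omega\,\mathcal S_n[\hat U(h)]\|_*\le R_nR_{n,h}$, where $R_n=O_\p(1)$ does not depend on $h$ and $\sup_{n,h}\e R_{n,h}^2<\infty$. Since $\sum_hw_h<\infty$, Markov's inequality gives, for every $\epsilon>0$,
\begin{equation}\label{tail}
\lim_{m\to\infty}\limsup_{n\to\infty}\p\Big(\sum_{h>m}w_h\|\hat\Omega\,\mathcal S_n[\hat U(h)]\|_*^2>\epsilon\Big)=0 .
\end{equation}
The same holds with $\Omega$ and $U(h)$ in place of $\hat\Omega$ and $\hat U(h)$, and the $\delta_h$ are bounded. Let $T_t=(\sqrt{w_h}\,\Omega U_t(h))_{h\ge1}\in\mathcal H$. By \eqref{fixed} and \eqref{tail},
\begin{equation}\label{approx}
W_n(r)=\mathcal S_n[T](r)+r\delta+o_\p(1).
\end{equation}

\subsubsection{Functional central limit theorem}

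We have $s_t=\sum_{i\ge1}N_i(e_{t-i}\otimes e_t)$ with $\|N_i\|\le C\rho^i$, and $\|\Phi_h\|\le C\rho^h$. Hence
$$T_t=\sum_{i\ge1}\Lambda_i(e_{t-i}\otimes e_t),\qquad\Lambda_ix=\Big(\sqrt{w_h}\,\Omega\big\{\mathbf 1_{\{h=i\}}x-\Phi_hJ^{-1}N_ix\big\}\Big)_{h\ge1}.$$
The linear maps $\Lambda_i$ depend on the noise only through $\Sigma_0$. Let $T_t^m$ be the sum restricted to $i\le m$. By Lemma \ref{var},
\begin{equation}\label{trunc}
\sup_n\e\|\mathcal S_n[T-T^m]\|_*^2\le C\Big(\sum_{i>m}w_i+\rho^m\Big).
\end{equation}
For fixed $m$, the vector $(e_{t-i}\otimes e_t)_{i\le m}$ is centered and stationary, it has a moment of order $2+\nu$, and its mixing coefficients satisfy the summability condition of {\bf (A4)}. By the functional central limit theorem for such sequences \citep{herr}, its partial sum process converges to a Brownian motion $(B^{(i)})_{i\le m}$. This limit may be degenerate: in a direction of zero long-run variance, the convergence to $0$ holds in mean square. The laws of these limits are consistent in $m$, and by the bound \eqref{trunc} the series $W=\sum_i\Lambda_iB^{(i)}$ converges in mean square to a Brownian motion in $\mathcal H$. The approximation theorem \citep[Theorem 3.2]{bill} and \eqref{trunc} show that $\mathcal S_n[T]$ converges in distribution to $W$. With \eqref{approx}, this proves \eqref{goal}.

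Since $\Phi_h\to0$, Lemma \ref{var} shows that the first coordinate of $U_t(h)$ has a positive long-run variance for large $h$. Thus $K\ne0$, and $\mathcal V(W)>0$ almost surely.

\subsubsection{Limit theorem}

By \eqref{foc}, the numerator of \eqref{stat} equals $\|W_n(1)\|^2$ for large $n$. The denominator is
$$\int_0^1\Big\|W_n(r)-\frac{\lceil nr\rceil}nW_n(1)\Big\|^2dr=\mathcal V(W_n)+o_\p(1).$$
The drift $r\delta$ does not affect $\mathcal V$, so \eqref{goal} and the continuous mapping theorem give the limit $\|W(1)+\delta\|^2/\mathcal V(W)$. Its law is continuous, because $K\ne0$ and $W(1)$ is independent of $\mathcal V(W)$. The bound on the level then follows from Theorem \ref{hilbert}(ii).

If $\|W(1)+\delta\|^2\le u_\alpha\mathcal V(W)$, then $\|\delta\|\le\|W(1)\|+\{u_\alpha\mathcal V(W)\}^{1/2}$. Since $\e\|W(1)\|^2=\tr K$ and $\e\mathcal V(W)=\tr K/6$, the inequalities of Markov and Minkowski give the bound on the power. The coordinates of $y_t-D_tJ^{-1}b$ lie in the closed linear span of the coordinates of the $e_{t-h}$, $h\ge1$. Hence $\delta=0$ implies $y_t=D_tJ^{-1}b$. Conversely, $y_t=D_t\tau$ implies $b=J\tau$ and $\delta=0$.

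\subsubsection{The level is approached}

Let the $\varepsilon_{i,t}$ be independent random signs. Let $(\chi_t)$ be an iid sequence, independent of the signs, with $\p(\chi_t=\sqrt N)=1/N=1-\p(\chi_t=0)$. Put $e_{1,t}=\varepsilon_{1,t}\chi_t\chi_{t-h_0}$, and $e_{i,t}=\varepsilon_{i,t}$ for $i\ge2$. This noise is bounded and $h_0$-dependent, and it satisfies {\bf (A0)} with $\Sigma_0=I_d$.

The products $e_{i,t-h}e_{i',t}$, $h\ge1$, are mutually uncorrelated. Their variance is $1$, except for $(i,i',h)=(1,1,h_0)$, where it is $N$. So $W$ has the law of $W^{(1)}+\sqrt{N-1}\,vB$. Here $W^{(1)}$ is the limit for $N=1$, $B$ is an independent real Brownian motion, and $v$ is the image of the first basis vector by $\Lambda_{h_0}$. Fix $h_0$ so large that $\|\Phi_{h_0}J^{-1}N_{h_0}\|<1$, which ensures $v\ne0$. As $N\to\infty$, the ratio \eqref{ratio} converges in distribution to $\mathcal U_1$, and the limiting rejection probability tends to $\alpha$. \qed

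\subsection{Proof of Theorem \ref{power}(i)}

All the statements below hold almost surely. Under {\bf (H1)}, for each $\vartheta$ there is a lag $h\ge1$ with $\e e_t(\vartheta)e_{t-h}'(\vartheta)\ne0$. By continuity and compactness, there is an $m$ such that
$$\inf_{\vartheta\in\Theta}\sum_{h=1}^mw_h\big\|\e e_t(\vartheta)e_{t-h}'(\vartheta)\big\|^2>0 .$$
By \eqref{ulln} and \eqref{pd}, the matrices $\hat\Sigma$, $\hat\Sigma^{-1}$ and $\hat J^{-1}$ are eventually bounded, and the numerator of \eqref{stat} divided by $n$ has a positive lower limit.

For each fixed $h$, \eqref{ulln} gives $\max_{t\le n}\|\hat S_t(h)\|/n\to0$, since the terms that are linear in $t$ cancel in $\hat S_t(h)$. By the Cauchy--Schwarz inequality and the boundedness of $n^{-1}\sum_{t=1}^n\zeta_t^2$, the quantities $\max_{t\le n}\|\hat S_t(h)\|/n$ are also eventually bounded uniformly in $h$. Dominated convergence with respect to the weights $w_h$ shows that the denominator of \eqref{stat} is $o(n)$. Hence $Q_\infty^{\textsc{sn}}\to\infty$. \qed

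\end{document}
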